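\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\bp}{{\mathbb P}}
\newcommand{\bc}{{\mathbb C}}
\newcommand{\co}{{\mathcal O}}
\newcommand{\cc}{\bar{C}}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Unicuspidal curves with one Puiseux pair]
{A short proof of the classification of rational unicuspidal
plane curves with one Puiseux pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Which singularities can occur on a complex plane curve of given degree?
The question is open even for rational curves whose only singular point
is locally irreducible (rational \emph{unicuspidal} curves). When this
point has a single Puiseux pair, the answer was found by Fern\'andez de
Bobadilla, Luengo, Melle-Hern\'andez and N\'emethi \cite{FLMN}. The
purpose of this note is to give a short proof of their theorem,
including the existence of all the curves.

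Throughout, $d$ is the degree of the curve $C$, $p$ is its cusp, and
$(a,b)$ is the Puiseux pair, with $1<a<b$ and $\gcd(a,b)=1$. The
Fibonacci numbers are indexed so that $\vp_{-1}=1$, $\vp_0=0$, $\vp_1=1$.

\subsection{Theorem.}\label{main} \cite{FLMN}
{\em A rational unicuspidal plane curve with data $(d,a,b)$ exists
exactly in the following cases:

\vspace{1mm}

(a) $(a,b)=(d-1,d)$, with $d\geq 3$;

(b) $(a,b)=(d/2,2d-1)$, with $d\geq 4$ even;

(c) $(a,b)=(\vp_{j-2}^2,\vp_j^2)$ and
$d=\vp_{j-2}\vp_j=\vp_{j-1}^2+1$, with $j\geq 5$ odd;

(d) $(a,b)=(\vp_{j-2},\vp_{j+2})$ and $d=\vp_j$, with $j\geq 5$ odd;

(e) $(d,a,b)=(8,3,22)$;

(f) $(d,a,b)=(16,6,43)$.}

\subsection{Remarks.}
(1) The cusp has delta invariant $\delta=(a-1)(b-1)/2$, so rationality
means
\begin{equation}\label{genus}
(a-1)(b-1)=(d-1)(d-2).
\end{equation}
If we put $m=ab-d^2$, this becomes
\begin{equation}\label{m}
ab=d^2+m,\qquad a+b=3d+m-1.
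\end{equation}
Here $-m=\cc^2$ is the self-intersection of the strict transform of $C$
(see \ref{bound}). As in \cite{FLMN}, we divide the proof according to
its value.

(2) Beyond textbook material we quote two general theorems: the
semicontinuity of the spectrum (\ref{spec}) and the orbifold
Bogomolov--Miyaoka--Yau inequality (\ref{bmy}). Every numerical check is
written out.

(3) The proof in \cite{FLMN} uses the spectrum too. It also needs dual
curves, the inequalities of Matsuoka--Sakai \cite{MS} and Orevkov
\cite{Or}, and the results of Tsunoda and Tono on complements of
logarithmic Kodaira dimension $0$ and $1$. The triples $(11,4,31)$ and
$(19,7,52)$ are excluded there by a Cremona transformation, followed for
the first one by a long computation with coefficients. The existence of
(c)--(f) is quoted from Kashiwara \cite{Ka} and Orevkov \cite{Or}.

We keep from \cite{FLMN} the use of the spectrum, the bound $8a\leq 3d$
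and the equation (\ref{markov}). The idea of applying
Bogomolov--Miyaoka--Yau to cuspidal curves comes from \cite{MS,Or}. The
simplifications are as follows. One inequality between $m$ and $d$
(\ref{bound}), with the factorization (\ref{key}) of equation (6) of
\cite{FLMN}, replaces the results of Matsuoka--Sakai, Orevkov, Tsunoda
and Tono. The two hard triples are excluded because a skew-symmetric form
has even rank (\ref{density}). The case $\cc^2>0$ takes a few lines.
Finally, one dimension count produces (d), (e) and (f), and then (c).

(4) Borodzik and Livingston \cite{BL} proved with Heegaard Floer homology
that the inequality \ref{density}(a) below is always an equality, as
conjectured in \cite{FLMN2}. This leads to another proof that the list is
complete; see Liu's thesis \cite{Liu} and \cite[\S7]{BBS}. We do not use
their theorem. We need only its easy half and one of its cases modulo
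$2$, and we prove both by linear algebra.

\section{Restrictions and bounds}

In Sections 2--5, $C$ is a rational unicuspidal curve with data
$(d,a,b)$.

\subsection{Weights.}\label{weights}
Let $(u,v)$ be local coordinates and let $\alpha,\beta$ be coprime
positive integers. Give $u$ the weight $\alpha$ and $v$ the weight
$\beta$. For a power series $f$, let $w(f)$ be the least weight of its
terms. The sum of the terms of that weight is the
\emph{$(\alpha,\beta)$-initial form} of $f$.

Recall that a germ has the single Puiseux pair $(a,b)$ if and only if, in
suitable coordinates, its equation has $(a,b)$-initial form $v^a+cu^b$
with $c\neq 0$. Its semigroup $\Gamma$ is then generated by $a$ and $b$.
The $\delta$ gaps of $\Gamma$ are the positive numbers $ab-ib-ja$ with
$i,j\geq 1$, and each gap has one such expression.

\subsection{Lemma. Density and parity of the semigroup.}\label{density}
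{\em For $0\leq l<d$ put
$r_l=\#\big(\Gamma\cap[0,ld]\big)-\binom{l+2}{2}$. Then

(a) $r_l\geq 0$;

(b) if $d=2l+3$, then $r_l$ is even.}

\begin{proof}
Write the normalization $\bp^1\to C$ as $[X(\tau):Y(\tau):Z(\tau)]$, with
polynomials of degree at most $d$, so that $\tau=0$ maps to $p$ and
$Z(0)\neq 0$. Let $\co\subset\bc[[\tau]]$ be the completed local ring of
$C$ at $p$, and let $V=Z^l\co$. For $f\in\bc[[\tau]]$ denote by $f'$ the
sum of its terms of degree at most $ld$, and let $V'=\{f':f\in V\}$.

The orders of the nonzero elements of $V$ form the set $\Gamma$, so
$\dim V'=\#(\Gamma\cap[0,ld])$. The space $V\cap V'$ consists of the
polynomials of degree at most $ld$ which lie in $V$. Thus it is
$H^0(C,\co_C(l))$, of dimension $\binom{l+2}{2}$. Hence
$r_l=\dim V'/(V\cap V')$, which proves (a).

Now let $d=2l+3$, so that $2\delta=2ld+2$. On $\bc[[\tau]]$ define
$$\langle f,g\rangle=\operatorname{Res}_{\tau=0}\,fg\,\tau^{-2\delta}d\tau .$$
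Under the adjunction isomorphism $\co_C(2l)\cong\omega_C$, the section
$Z^{2l}$ gives a differential $\eta$ which generates $\omega_C$ at $p$.
It has the same divisor on $\bp^1\setminus\{0\}$ as
$Z^{2l}\tau^{-2\delta}d\tau$, so the two agree up to a constant. By
Rosenlicht's description of $\omega_C$ \cite[Ch.~IV]{Se}, a differential
$\xi$ lies in $\co\eta$ if and only if
$\operatorname{Res}_{\tau=0}f\xi=0$ for all $f\in\co$. Taking
$\xi=gZ^l\tau^{-2\delta}d\tau$, we see that $\langle V,g\rangle=0$ if and
only if $g\in V$.

For $f,g\in V$ we therefore have $\langle f,g\rangle=0$. For degree
reasons also $\langle f',g'\rangle=0$ and $\langle f-f',g-g'\rangle=0$.
It follows that $\langle f',g\rangle=-\langle g',f\rangle$. So
$(f',g')\mapsto\langle f',g\rangle$ is a well defined skew-symmetric form
on $V'$. Its kernel is $V\cap V'$, so its rank is $r_l$, which must be
even.
\end{proof}

Part (a) is due to \cite{FLMN2}. Part (b) is an algebraic form of
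Robertello's Arf invariant obstruction \cite{Ro}, which was applied to
cuspidal curves in \cite{GK}. The proof adapts Mumford's argument for
theta characteristics \cite{Mu}.

\subsection{The semicontinuity of the spectrum.}\label{spec}
The spectra of the cusp and of the singularity $x^d+y^d$ are,
respectively, the multisets
$$\Big\{\frac ia+\frac jb:\ 0<i<a,\ 0<j<b\Big\}
\quad\text{and}\quad
\Big\{\frac{i+j}{d}:\ 0<i,j<d\Big\}.$$
Varchenko's theorem \cite{Va} states: {\em for a reduced plane curve of
degree $d$ and any open interval of length one, the singular points of
the curve have together at most as many spectral numbers in the interval
as $x^d+y^d$ has.}

For $0<l<d$, let $\sigma(l)$ be the number of spectral numbers of the
cusp which are at most $l/d$. Explicitly,
\begin{equation}\label{sigma}
\sigma(l)=\sum_{1\leq i<al/d}
\Big\lfloor b\Big(\frac ld-\frac ia\Big)\Big\rfloor .
\end{equation}

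\subsection{Corollary.}\label{speccor}
{\em (a) At least $d-2$ gaps of $\Gamma$ lie in $[1,ab/d]$.

(b) $\sigma(l)+\sigma(d-l)\geq\binom l2+\binom{d-l}2-(d-1)$ for $0<l<d$.}

\begin{proof}
(a) The spectral numbers of the cusp below $1$ are the $\binom{d-1}{2}$
numbers $1-\gamma/(ab)$, where $\gamma$ is a gap. By \ref{spec}, at most
$\binom{d-2}{2}$ of them lie in $(-1/d,\,1-1/d)$. The others have
$\gamma\leq ab/d$.

(b) Both spectra are symmetric about $1$. So for the interval
$(l/d,\,1+l/d)$ the theorem reads
$$(d-1)(d-2)-\sigma(l)-\sigma(d-l)\leq
(d-1)^2-\tbinom l2-\tbinom{d-l}2,$$
which is the claim.
\end{proof}

\subsection{The orbifold Bogomolov--Miyaoka--Yau inequality.}\label{bmy}
The following is proved in \cite{Mi,KNS}; see also
\cite[Theorem 1]{Ko}. {\em Let $S$ be a normal projective surface with
only quotient singularities, whose local fundamental groups have orders
$n_1,\ldots,n_r$. Let $e(S)$ be its topological Euler number. If $K_S$ is
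nef, then}
$$K_S^2\leq 3\Big(e(S)-\sum_i\big(1-1/n_i\big)\Big).$$

\subsection{Corollary.}\label{bound}
{\em If $m\geq 2$, then
\begin{equation}\label{md}
md-2d-3m\leq\sqrt{3(d^2+3dm+m^2)}.
\end{equation}
In particular, each of the following is impossible:}
$$\text{(i) } m\geq 5,\ d\geq 25;\qquad
\text{(ii) } m\geq 6,\ d\geq 20;\qquad
\text{(iii) } m\geq 11,\ d\geq 8.$$

\begin{proof}
Blow up $p$ with weights $(a,b)$ in the coordinates of \ref{weights}. The
exceptional curve $E\cong\bp^1$ contains two cyclic quotient points, of
orders $a$ and $b$. The strict transform $\cc$ avoids them, is smooth,
and meets $E$ transversally in one point. If $H$ is the pull-back of a
line, then
$$E^2=-\frac1{ab},\qquad \cc\equiv dH-abE,\qquad
K\equiv-3H+(a+b-1)E.$$
In particular $\cc^2=-m$.

Contracting $\cc$ gives a projective surface $S$ \cite{Ar} with Picard
number one, $e(S)=3$, and three cyclic quotient points, of orders
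$a,b,m$. On $S$ the curve $E$ is ample and $dH\equiv abE$. By (\ref{m}),
on $S$ we have
$$E^2=\frac1m-\frac1{ab}=\frac{d^2}{abm},\qquad
K_S\equiv\frac{md-2d-3m}{d}\,E.$$
If $md-2d-3m\leq0$, then (\ref{md}) is trivial. Otherwise $K_S$ is ample,
and \ref{bmy} gives
$$\frac{(md-2d-3m)^2}{abm}\leq 3\Big(\frac1a+\frac1b+\frac1m\Big)
=\frac{3(d^2+3dm+m^2)}{abm}.$$

After division by $md$, the left side of (\ref{md}) increases with $m$
and with $d$, and the right side decreases. So it is enough to see that
(\ref{md}) fails at $(m,d)=(5,25)$, $(6,20)$ and $(11,8)$. Indeed,
$60^2>3075$, $62^2>2388$ and $39^2>1347$.
\end{proof}

\section{The case $\cc^2>0$}

\subsection{Theorem.} {\em If $m<0$, then $(d,a,b)$ is of type (a) or (b).}

\begin{proof}
Here $ab/d<d$. By \ref{speccor}(a), $\Gamma$ has at most two elements in
$[0,d-1]$. By \ref{density}(a) it has at least three in $[0,d]$. So $d$
is the third element of $\Gamma$, that is, $d=b$ or $d=2a$. Now
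(\ref{genus}) gives $a=d-1$ or $b=2d-1$, respectively.
\end{proof}

\section{The case $\cc^2\leq-2$}

In this section $m\geq 2$. We show that only (e) and (f) occur.

\subsection{Two parameters.}
We have $d>3$, since $d=3$ forces $(a,b)=(2,3)$ and $m=-3$. So by
\ref{density}(a), $\Gamma$ has at least ten elements in $[0,3d]$. As
$a+b>3d$, all of them except possibly $b$ are multiples of $a$. Hence
$8a\leq 3d$. Put
$$s=3d-8a\geq0,\qquad t=3a-d,\qquad k=m-s-2.$$
Then $a=3t+s$ and $d=8t+3s$, and (\ref{m}) gives $b=9a-6t+1+k$. Substitute
this in (\ref{genus}), together with $d-1=3(a-1)-(t-2)$ and
$d-2=3(a-1)-(t-1)$. The result is
\begin{equation}\label{key}
(t-1)(t-2)=k(a-1).
\end{equation}

\subsection{Lemma.}\label{list}
{\em The triple $(d,a,b)$ is (e), (f), or one of}
\begin{gather*}
(11,4,31),\quad(19,7,52),\\
(6,2,21),\quad(7,2,31),\quad(9,3,29),\quad(17,6,49),\quad(22,8,61).
\end{gather*}

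\begin{proof}
{\bf The case $t\geq3$.} Here $k\geq 1$, and (\ref{key}) can be written as
$$t(t-3k-3)=k(s-1)-2.$$
The right side is at least $-k-2$. For $0<t<3k+3$ the left side is at
most $-3k-2$. Hence $t\geq 3k+3\geq6$, and both sides are non-negative,
so $s\geq2$. Then $m\geq5$ and $d\geq48$, contrary to \ref{bound}(i).

{\bf The case $t=1,2$.} Here $k=0$, $m=s+2$ and
$$(d,a,b)=(8t+3s,\ 3t+s,\ 21t+9s+1).$$
By \ref{bound}(ii), $s\leq 3$. For $s=0$ we get (e) and (f). For $s=1$ we
get $(11,4,31)$ and $(19,7,52)$. For $s=2$ we get $(22,8,61)$, since in
$(14,5,40)$ the pair is not coprime. For $s=3$ we get $(17,6,49)$, since
$(25,9,70)$ is excluded by \ref{bound}(i).

{\bf The case $t=0$.} Now $a-1$ divides $2$, which gives $(6,2,21)$ and
$(9,3,29)$.

{\bf The case $t<0$.} Now $s=a-3t\geq a+3$ and $k\geq 6/(a-1)$, so
$$m\geq 6+(a-1)+\frac6{a-1}>10.$$
By \ref{bound}(iii), $d=3a-t\leq7$. This leaves $(7,2,31)$.
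\end{proof}

\subsection{Theorem.} {\em If $m\geq2$, then $(d,a,b)$ is (e) or (f).}

\begin{proof}
The first two triples displayed in \ref{list} violate \ref{density}(b).
For $(11,4,31)$ we have $l=4$ and $r_4=(12+4)-15=1$. For $(19,7,52)$ we
have $l=8$ and $r_8=(22+15+7)-45=-1$. The summands count the elements
$ia$, $b+ia$ and $2b+ia$ of $\Gamma\cap[0,ld]$.

The other five violate \ref{speccor}(b), as the table shows. Its summands
are those of (\ref{sigma}).
$$
\begin{array}{c|c|c|c|c}
(d,a,b)&l&\sigma(l)&\sigma(d-l)&\binom l2+\binom{d-l}2-(d-1)\\[1mm]\hline
(6,2,21)&3&0&0&1\\
(7,2,31)&3&0&2&3\\
(9,3,29)&3&0&9&10\\
(17,6,49)&8&14+6&17+9+1&48\\
(22,8,61)&11&22+15+7&22+15+7&89
\end{array}
$$
In each row $\sigma(l)+\sigma(d-l)$ is one less than the last entry.
\end{proof}

\section{The case $\cc^2=0,-1$}

We use the standard identities, valid for odd $j\geq1$,
\begin{equation}\label{fib}
\vp_{j-2}+\vp_{j+2}=3\vp_j,\qquad \vp_{j-2}\vp_{j+2}=\vp_j^2+1,\qquad
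\vp_{j-2}\vp_j=\vp_{j-1}^2+1.
\end{equation}
The numbers $\vp_{j-2},\vp_j,\vp_{j+2}$ are pairwise coprime. The next
lemma is Markov's classical descent.

\subsection{Lemma.}\label{descent}
{\em The integer solutions $0<q\leq r$ of
\begin{equation}\label{markov}
q^2+r^2+1=3qr
\end{equation}
are the pairs $(\vp_{j-2},\vp_j)$ with $j\geq 1$ odd.}

\begin{proof}
These pairs are solutions by (\ref{fib}). Conversely, if $q=r$, then
$(q,r)=(1,1)=(\vp_{-1},\vp_1)$. If $q<r$, then $3q-r=(q^2+1)/r$ is a
positive integer not exceeding $q$, and $(3q-r,q)$ is a smaller solution.
By induction it equals some $(\vp_{j-2},\vp_j)$, so
$(q,r)=(\vp_j,\vp_{j+2})$.
\end{proof}

\subsection{Theorem.}
{\em If $m=0$, then $(d,a,b)$ is of type (c). If $m=1$, it is of type (d).}

\begin{proof}
If $m=0$, then $ab=d^2$, so $a=q^2$, $b=r^2$ and $d=qr$. By (\ref{m}),
$(q,r)$ solves (\ref{markov}). If $m=1$, then $b=3d-a$ and $ab=d^2+1$, so
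$a\leq d$ and $(a,d)$ solves (\ref{markov}). Now apply \ref{descent} and
(\ref{fib}). In both cases $a>1$ forces $j\geq5$.
\end{proof}

\section{The construction of the curves}

It remains to realize the triples (a)--(f). All of them satisfy
(\ref{genus}); for (c) and (d) this follows from (\ref{markov}) and
(\ref{fib}). We take $p=[0:0:1]$, and regard a form in $x,y,z$ as a germ
at $p$ by setting $z=1$.

\subsection{Lemma.}\label{recognize}
{\em Suppose that $(d,a,b)$ satisfies (\ref{genus}), and that a form $F$
of degree $d$ has $(a,b)$-initial form $v^a+cu^b$, $c\neq0$, in some
local coordinates at $p$. Then $F=0$ is a rational unicuspidal curve with
data $(d,a,b)$.}

\begin{proof}
The germ of $F$ is one reduced branch, with $\delta=\binom{d-1}2>0$. The
component containing it has arithmetic genus at least $\delta$, so it has
degree $d$. By the genus formula it is rational and has no other singular
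point.
\end{proof}

For (a) take $F=y^{d-1}z-x^d$ and $(u,v)=(x,y)$. For (b) take
$F=(yz-x^2)^{d/2}-xy^{d-1}$ and $(u,v)=(x,y-x^2)$. These are the
equations given in \cite{FLMN}.

\subsection{The nodal cubic.}\label{cubic}
The other curves will have their cusp at the node of a cubic, as in
\cite{Or}. For related treatments, through monomial valuations and
through exceptional curves, see \cite{DHKRS} and \cite{McS1,McS2}.

Let $N$ be the cubic $G=xyz-x^3-y^3=0$, parametrized by
$[\theta:\theta^2:1+\theta^3]$. Choose analytic coordinates
$u=x+\cdots$, $v=y+\cdots$ at $p$ (the dots are terms of order at least
two) such that $G=uv$. The branch $v=0$ corresponds to $\theta\to0$, and
on it $u\sim\theta$. The branch $u=0$ corresponds to $\theta\to\infty$,
and on it $v\sim\theta^{-1}$. Give $u,v$ coprime weights $\alpha,\beta$.
A germ $f$ then has order at least $w(f)/\alpha$ on the first branch and
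at least $w(f)/\beta$ on the second.

\subsection{Lemma.}\label{restrict}
{\em Let $F$ be a form of degree $d$ such that $3d=k(\alpha+\beta)$ and
$w(F)\geq k\alpha\beta$ for an integer $k\geq1$. Then $u^{k\beta}$ and
$v^{k\alpha}$ have the same coefficient $c$ in $F$. If $c\neq0$, the
curve $F=0$ meets $N$ only at $p$.}

\begin{proof}
By \ref{cubic}, the polynomial $F(\theta,\theta^2,1+\theta^3)$ has order
at least $k\beta$ at $0$ and degree at most $3d-k\alpha=k\beta$. So it
equals $c\,\theta^{k\beta}$ for some $c$. On $N$ we get
$F/z^d=c\,\theta^{k\beta}(1+\theta^3)^{-d}$. The expansions of this
function at $0$ and at $\infty$ begin with $c\,\theta^{k\beta}$ and
$c\,\theta^{-k\alpha}$.
\end{proof}

\subsection{Proposition.}\label{exist}
{\em Let $(d,\alpha,\beta,k)$ be one of
$$(\vp_j,\vp_{j-2},\vp_{j+2},1)\ \text{ with $j\geq3$ odd},\qquad
(8,1,7,3),\qquad(16,1,7,6),$$
and let $\zeta$ be a primitive $k$-th root of unity. Then there is an
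irreducible form of degree $d$ with $(\alpha,\beta)$-initial form
$(v^\alpha+\zeta u^\beta)^k$.}

\begin{proof}
In each case $3d=k(\alpha+\beta)$ and $d^2=k^2\alpha\beta+k-2$. There are
$k+1$ monomials in $u,v$ of weight $k\alpha\beta$. The number of
monomials of smaller weight is
$$\frac{(k\alpha+1)(k\beta+1)-(k+1)}2=\binom{d+2}2-k.$$
So the forms of degree $d$ with $w\geq k\alpha\beta$ make up a space of
dimension at least $k$. By \ref{restrict}, their parts of weight
$k\alpha\beta$ lie in the $k$-dimensional space in which $u^{k\beta}$ and
$v^{k\alpha}$ have equal coefficients. That space contains
$(v^\alpha+\zeta u^\beta)^k$. Hence there is a form $F\neq0$ of degree
$d$, with $w(F)\geq k\alpha\beta$, whose part of weight $k\alpha\beta$ is
$c\,(v^\alpha+\zeta u^\beta)^k$ for some $c\in\bc$.

Suppose that $c=0$. Write $F=G^eF_0$ with $G\nmid F_0$. Then
$w(F_0)\geq k\alpha\beta+1-e(\alpha+\beta)$, and B\'ezout's theorem for
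$F_0$ and $N$ gives
$$3(d-3e)\geq\big(k\alpha\beta+1-e(\alpha+\beta)\big)
\Big(\frac1\alpha+\frac1\beta\Big).$$
Equivalently, $e\big((\alpha+\beta)^2-9\alpha\beta\big)\geq\alpha+\beta$.
In the Fibonacci case the left side is $-9e$, which is impossible. In the
other two cases we get $e\geq8$, although $3e\leq d\leq16$. So $c\neq0$,
and we may take $c=1$.

Let $F_1$ be an irreducible factor of $F$, of degree $d_1$. Initial forms
multiply and $v^\alpha+\zeta u^\beta$ is irreducible. So, up to a
constant, $F_1$ has initial form $(v^\alpha+\zeta u^\beta)^{k_1}$ with
$k_1\leq k$. By \ref{restrict}, $F_1=0$ meets $N$ only at $p$, so
$3d_1=k_1(\alpha+\beta)$ by B\'ezout's theorem. In particular
$k_1\geq1$, and \ref{restrict} applied to $F_1$ gives $\zeta^{k_1}=1$.
Hence $k_1=k$ and $d_1=d$.
\end{proof}

\subsection{The families (d) and (c).}
Let $F_j$ be the form of degree $\vp_j$ given by \ref{exist}. For
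$j\geq5$ it realizes (d), by \ref{recognize}.

For (c) we use Kashiwara's pencil \cite{Ka}. Let $j\geq5$, $q=\vp_{j-2}$
and $r=\vp_j$. The Newton polygon of $F_{j-2}$ has just two vertices,
given by $u^r$ and $v^{\vp_{j-4}}$. By (\ref{fib}), their
$(q^2,r^2)$-weights are $rq^2$ and $r(q^2+1)$. The two vertices for $F_j$
are given by $v^q$ and $u^{\vp_{j+2}}$, with weights $qr^2$ and
$q(r^2+1)$. So the $(q^2,r^2)$-initial forms of $F_{j-2}$ and $F_j$ are
$u^r$ and $v^q$. Therefore $F_j^{\,q}+F_{j-2}^{\,r}$ has degree $qr$ and
initial form $v^{q^2}+u^{r^2}$. By \ref{recognize} it realizes (c).

\subsection{The curves (e) and (f).}
Let $F$ be the form given by \ref{exist} for $(d,k)=(8,3)$ or $(16,6)$.
Taking $v+\zeta u^7$ as the new coordinate $v$, we have
$$F=v^k+\sum_{i+7l>7k}c_{il}u^iv^l .$$
Blow up seven times along $v=0$. Each center has multiplicity $k$, so the
arithmetic genus drops by $7\binom k2=\binom{d-1}2$, that is, to zero.
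Since $F$ is irreducible, its strict transform is smooth. In the chart
$v=u^7v_7$ this strict transform has the equation
$$v_7^k+\sum c_{il}u^{i+7l-7k}v_7^l=0.$$
The only possible linear term is $c_{7k+1,0}\,u$, so $c_{7k+1,0}\neq0$.
The $(k,7k+1)$-weight of $u^iv^l$ is $k(i+7l)+l$. Hence the
$(k,7k+1)$-initial form of $F$ is $v^k+c_{7k+1,0}\,u^{7k+1}$. By
\ref{recognize}, $F$ realizes (e) for $k=3$ and (f) for $k=6$. This
completes the proof of Theorem \ref{main}.

\end{document}
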